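\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\La}{\Lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf THE GALOIS CORRESPONDENCE CHARACTERIZES REGULAR DEPTH 2 INCLUSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
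We determine which depth $2$ inclusions of von Neumann algebras, among those
admitting an operator valued weight, satisfy the stable form of the Galois
correspondence found by Nikshych and Vainerman for finite index II$_1$
subfactors. With no restriction on index, type or centers, they are exactly the
inclusions that are regular in the sense of Enock and Nest. For an irreducible
depth $2$ extension of a semifinite factor no weight has to be assumed: the
stable correspondence holds if and only if the inclusion comes from a locally
compact quantum group. We also construct an irreducible depth $2$ inclusion of
II$_\infty$ factors in which a continuum of intermediate subfactors have the same
relative commutant.
\end{abstract}


\section{Introduction}

This paper is about the range of validity of the Galois correspondence obtained
by Nikshych and Vainerman in \cite{NV}. Let
$N\subset M\subset M_1\subset M_2\subset\cdots$ be the Jones tower of a depth $2$
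inclusion and let $B=M'\cap M_2$. For II$_1$ factors and finite index,
Theorem~4.3 of \cite{NV} says that every von Neumann algebra $K$ between $M_1$ and
$M_2$ has the form
\begin{equation}\label{galois}
K=M_1\rtimes I=\operatorname{span}M_1I,\qquad I=M'\cap K,
\end{equation}
and that the algebras $I$ which occur are the left coideal $*$-subalgebras of the
quantum groupoid $B$.

If the span is replaced by its $\sigma$-weak closure, then (\ref{galois}) makes
sense for any depth $2$ inclusion of von Neumann algebras, since it refers only to
the tower. By contrast, at infinite index the quantum group or groupoid structure
of $B$ is constructed under an analytic hypothesis, the existence of a {\em regular}
operator valued weight \cite{EN}, \cite{E1}, \cite{EV}. The published infinite
index versions of (\ref{galois}) that we know of all concern special regular
inclusions. They treat tensor products \cite{GK}, compact and discrete Kac algebras
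\cite{ILP}, compact quantum groups \cite{To}, intermediate subfactors carrying
suitable weights \cite{E2}, and certain actions of totally disconnected groups
\cite{BB}, \cite{I} and of abelian groups (\cite{HM}, Theorem~5.26).

Our main result (Theorem~\ref{main}) shows that regularity is the exact condition.
Say that the inclusion has the {\em Galois property} if (\ref{galois}) holds for all
$K$ between $M_1\otimes1$ and $M_2\otimes B(\ell^2)$. We prove that {\em a depth $2$
inclusion admitting an operator valued weight has the Galois property if and only
if it is regular}. The main point is necessity: the Haar weights can be recovered
from the Galois correspondence. When $N$ is semifinite, the operator valued weight
can be recovered too. In particular, for an irreducible depth $2$ inclusion with
$N$ semifinite, the Galois property holds if and only if $M$ is the fixed point
algebra of an outer integrable action of a locally compact quantum group on $M_1$
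(Corollary~\ref{semifinite}).

Section 2 collects facts on bimodules and weights. In Section 3 we study a
one-sided form of regularity for a triple $N\subset M\subset P$. We show that it
depends only on the $M$-$M$-bimodule $L^2(P)$ (Proposition~\ref{transfer}) and that
it can be tested on one algebra of operator valued semicircular elements
(Proposition~\ref{fock}). This algebra is Shlyakhtenko's \cite{Sh}; see \cite{KW}
for its modular theory in the non-tracial case.

Section 4 contains the theorem. For necessity we place the semicircular algebra
between $M_1\otimes 1$ and $M_2\otimes B(\ell^2)$. For sufficiency we use the
modular theory of the intermediate algebra itself, an idea that goes back to the
discrete case \cite{ILP}, \cite{To}.

In the Appendix we show that (\ref{galois}) can fail without any amplification,
even for an irreducible depth $2$ inclusion of II$_\infty$ factors. Two questions
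that we could not settle are stated in Remark~\ref{open}.


\section{Preliminaries}

Von Neumann algebras have separable preduals, Hilbert spaces are separable and
inclusions are unital. We write $\BB=B(\ell^2)$, and $[\mathcal S]$ for the
$\sigma$-weakly closed linear span of $\mathcal S$. A family of operators into a
Hilbert space is {\em total} if their ranges span a dense subspace. The letter $J$
denotes the conjugation of any standard form.

We omit the sign of the relative tensor product of bimodules. We write
$Y\preceq Y'$ if $Y$ embeds in $Y'\otimes\ell^2$, and $Y\sim Y'$ if
$Y\preceq Y'\preceq Y$, that is, if $Y\otimes\ell^2\cong Y'\otimes\ell^2$. If $Y$ is
a faithful right $Q$-module and $P=\End(Y_Q)$, then $Y$ is an invertible
$P$-$Q$-bimodule and $L^2(P)\cong Y\overline Y$ \cite{Sa}.

The tower of $N\subset M$ is given by $M_{-1}=N$, $M_0=M$ and
$M_{i+1}=JM_{i-1}'J$ on $L^2(M_i)$. Put
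$$
A=N'\cap M_1,\quad B=M'\cap M_2,\quad X={}_NL^2(M)_M,\quad W=\overline XX.
$$
Then $M_i$ is the endomorphism algebra of the right module
$X\overline XX\cdots$ with $i+1$ factors. As $M$-$M$-bimodules,
$L^2(M_1)\cong W$ and $L^2(M_2)\cong WW$.

\begin{definition}[cf.\ \cite{KSz}]
The inclusion $N\subset M$ has {\em depth $2$} if $X\overline XX\sim X$.
\end{definition}

For finite index subfactors this is the usual condition of depth at most $2$; see
also Remark~\ref{EN}. It implies that $W\overline X\sim\overline X$, that
$WW\sim W$, and that each $M_i\subset M_{i+1}$ has depth $2$.

A unitary of right $N$-modules $L^2(M)\otimes\ell^2\cong L^2(N)\otimes\ell^2$
induces isomorphisms
\begin{equation}\label{period}
\pi:M_{i+2}\otimes\BB\to M_i\otimes\BB,\qquad i\geq-1,
\end{equation}
compatible with the inclusions. For $m\in M$ put
$\beta(m)=\pi(m\otimes1)\in N\otimes\BB$. In depth $2$, the relations
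$X\overline XX\sim X$ and $W\overline X\sim\overline X$ say that there are unitaries
$u\in M\otimes\BB$ and $u_1\in M_1\otimes\BB$ with
\begin{equation}\label{inner}
\beta(n)=u(n\otimes1)u^*\quad(n\in N),\qquad
\beta(m)=u_1(m\otimes1)u_1^*\quad(m\in M).
\end{equation}
\medskip

For $M\subset P$, let $\cP(P,M)$ be the set of normal semifinite faithful (nsf)
operator valued weights from $P$ to $M$. For $T\in\cP(P,M)$ let
$\n_T=\{x\in P\mid T(x^*x)\mbox{ is bounded}\}$. We call $T$ {\em semifinite on} a
von Neumann subalgebra $D\subset P$ if $D\cap\n_T$ is $\sigma$-weakly dense in $D$.
Let $\varphi$ be an nsf weight on $M$ and $\psi=\varphi T$. We use the following
standard facts (\cite{H}, \cite{C}, \cite{Ta}, \cite{EN}).

\begin{enumerate}
\item[(W1)] The group $\sigma^\psi$ extends $\sigma^\varphi$ and commutes with $T$.
Conversely, an nsf weight on $P$ whose modular group extends $\sigma^\varphi$ is of
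the form $\varphi T$. In particular, $\cP(P,M)\neq\emptyset$ if $M$ and $P$ are
semifinite.

\item[(W2)] For $x\in P$ and $\zeta\in L^2(P)$, one has $x\in\n_\psi$ and
$\La_\psi(x)=\zeta$ if and only if $xJ\La_\psi(y)=JyJ\zeta$ for all $y\in\n_\psi$.
If $f$ is entire for $\sigma^\psi$ and $y\in\n_\psi$, then $yf\in\n_\psi$ and
$\La_\psi(yf)=J\sigma^\psi_{i/2}(f)^*J\La_\psi(y)$. This holds for every nsf weight.

\item[(W3)] For $x\in\n_T$, the formula $\La_T(x)\La_\varphi(m)=\La_\psi(xm)$
defines a bounded right $M$-linear map $L^2(M)\to L^2(P)$. These maps are total and
$\La_T(x)^*\La_T(y)=T(x^*y)$, so $L^2(P)\cong\n_T\otimes_ML^2(M)$ whatever
$\varphi$ is. The maps $\La'_T(x)=J\La_T(x)J$ are left $M$-linear. Moreover,
$$
\La_T(z)J\La_\varphi(m)=JmJ\La_\psi(z),\qquad z\in\n_T\cap\n_\psi,\ m\in\n_\varphi .
$$
(Apply $\La_T(z)$ to $u_kJ\La_\varphi(m)=JmJ\La_\varphi(u_k)$, where
$u_k\in\n_\varphi$ are entire and $u_k$, $\sigma^\varphi_{i/2}(u_k)^*$ tend
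strongly to $1$.)

\item[(W4)] If $x\in\n_\psi$, then $T(x^*x)$ is a positive self-adjoint operator
affiliated with $M$. With $e_k=1_{[0,k]}(T(x^*x))$ we have $xe_k\in\n_T$,
$xe_k\to x$ strongly and $\La_\psi(xe_k)\to\La_\psi(x)$. If $x$ commutes with a von
Neumann subalgebra of $M$, so does $xe_k$. The same cutoff shows that a normal
operator valued weight $T$ is semifinite as soon as $\varphi T$ is.

\item[(W5)] There is a bijection $T_1\mapsto T_2$ from $\cP(M_1,M)$ onto
$\cP(M_2,M_1)$, and similarly at each step of the tower. The {\em dual weight}
$T_2$ is determined by the equality
$d(\omega T_2)/d\varphi^{\rm op}=\Delta_{\omega,\varphi T_1}$ on $L^2(M_1)$, for
nsf weights $\omega$ on $M_1$. Suppose that $\varphi$ is a state and
$v:L^2(M)\to L^2(M_1)$ is bounded and right $M$-linear. By the definition of the
spatial derivative, $\omega T_2(vv^*)<\infty$ implies
$v\La_\varphi(1)\in D(\Delta^{1/2}_{\omega,\varphi T_1})$.
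\end{enumerate}
Here $D(\Delta^{1/2}_{\omega,\psi})$ is the domain of the closure of
$\La_\psi(x)\mapsto\La_\omega(x^*)$, $x\in\n_\psi\cap\n_\omega^*$. The {\em Gaussian
averages} of $x$ for a one-parameter group $\alpha$ are the entire elements
$\sqrt{n/\pi}\int e^{-nt^2}\alpha_t(x)\,dt$.

\begin{lemma}\label{symmetry}
Let $\varphi$ be a state. Then $\La_\psi(\n_T\cap\n_T^*)$ is a core for
$\Delta_\psi^{1/2}$, and
$$
\La_T(x^*)^*\La'_T(y)=\La'_T(y^*)^*\La_T(x),\qquad x,y\in\n_T\cap\n_T^*.
$$
\end{lemma}
\begin{proof}
The subspace is dense, is contained in $D(\Delta_\psi^{1/2})$ and is invariant
under $\Delta_\psi^{it}$, so it is a core. Let $\xi_0=\La_\varphi(1)$. The vector
state of $\xi_0$ takes the value $\la\Delta_\psi^{1/2}\La_\psi(x),\La_\psi(y)\ra$ on
both sides of the identity. Replacing $x$ by $m_2^*xm_1$, with $m_1,m_2\in M$, we
see that both sides have the same coefficient at $m_1\xi_0$, $m_2\xi_0$.
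\end{proof}

\begin{definition}[\cite{EN}, \cite{EV}]
The inclusion $N\subset M$ is {\em regular} if there is $T_1\in\cP(M_1,M)$ which is
semifinite on $A$ and whose dual $T_2$ is semifinite on $B$.
\end{definition}


\section{Nondegenerate triples}

In this section $N\subset M\subset P$ are arbitrary von Neumann algebras. Unless
stated otherwise, $\varphi$ is a faithful normal state on $M$,
$\xi_0=\La_\varphi(1)$, $T\in\cP(P,M)$ and $\psi=\varphi T$. Let $\cH(P)$ be the
space of bounded $N$-$M$-bimodule maps $L^2(M)\to L^2(P)$. It contains $\La_T(a)$
for $a\in N'\cap\n_T$.

\begin{definition}
The weight $T$ is {\em $N$-regular} if it is semifinite on $N'\cap P$ and the maps
$\La_T(a)$, $a\in N'\cap\n_T$, are total. The triple $N\subset M\subset P$ is
{\em nondegenerate} if such a weight exists.
\end{definition}

By (W3) this does not depend on $\varphi$. It is not affected by tensoring all
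three algebras with $\BB$.

\begin{lemma}\label{key}
Let $v\in\cH(P)$, and suppose that $v\xi_0\in D(\Delta^{1/2}_{\omega,\psi})$ for an
nsf weight $\omega$ on $P$. Then $v$ is a strong limit of maps $\La_T(a_n)$ with
$a_n\in N'\cap\n_T\cap\n_\omega^*$.
\end{lemma}
\begin{proof}
Take $x_k\in\n_\psi\cap\n_\omega^*$ with $\La_\psi(x_k)\to v\xi_0$ and
$\La_\omega(x_k^*)\to\eta$. For $y\in\n_T$ and $z\in\n_\omega$, (W2) gives
$$
\la JyJ\La_\psi(x_k),J\La_\omega(z)\ra=\la x_kJ\La_\psi(y),J\La_\omega(z)\ra
=\la J\La_\psi(y),JzJ\La_\omega(x_k^*)\ra .
$$
In the limit we obtain, for $\xi=\xi_0$,
\begin{equation}\label{adjoint}
\la JyJv\xi,\,J\La_\omega(z)\ra=\la\La'_T(y)\xi,\,JzJ\eta\ra .
\end{equation}
Replacing $y$ by $ym$, $m\in M$, gives (\ref{adjoint}) for $\xi=JmJ\xi_0$, and hence
for all $\xi\in L^2(M)$. Therefore $\La'_T(y)\xi\mapsto JyJv\xi$ extends linearly to
a well defined, densely defined, closable operator. Its closure $L$ satisfies
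$L^*J\La_\omega(z)=JzJ\eta$. The graph of $L$ is invariant under $JPJ$, and under
$N$ because $v$ and $\La'_T(y)$ are left $N$-linear. So $L$ is affiliated with
$N'\cap P$.

Let $q_n=1_{[0,n]}(|L|)$, $p_n=1_{[0,n]}(|L^*|)$ and $a_n=Lq_n\in N'\cap P$. For
$m\in M$ we have
$$
a_n^*J\La_\omega(z)=JzJq_n\eta,\qquad a_nmJ\La_\psi(y)=JyJp_nvm\xi_0 .
$$
By (W4) the second identity extends to all $y\in\n_\psi$. Now (W2) shows that
$a_n^*\in\n_\omega$, $a_nm\in\n_\psi$ and $\La_\psi(a_nm)=p_nvm\xi_0$. Taking for $m$
the spectral projections of $T(a_n^*a_n)$, we get $T(a_n^*a_n)\leq\|v\|^2$. Thus
$a_n\in\n_T$ and $\La_T(a_n)=p_nv\to v$.
\end{proof}

\begin{corollary}\label{criterion}
The weight $T$ is $N$-regular if and only if the maps $v\in\cH(P)$ with
$v\xi_0\in D(\Delta_\psi^{1/2})$ are total.
\end{corollary}
\begin{proof}
If $T$ is $N$-regular, take $v=\La_T(c^*a)$ with $a,c\in N'\cap\n_T$. Conversely,
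Lemma~\ref{key} shows that the maps $\La_T(a)$ with
$a\in N'\cap\n_T\cap\n_\psi^*$ are total. The left supports of these $a$ then have
supremum $1$. The left ideal $N'\cap\n_\psi$ contains their adjoints, so it is dense
in $N'\cap P$. By (W4), so is $N'\cap\n_T$.
\end{proof}

\begin{proposition}\label{transfer}
Let $N\subset M\subset P_1$ be nondegenerate. Let $P_2\supset M$ satisfy
$L^2(P_2)\preceq L^2(P_1)$ as $M$-$M$-bimodules. Then every weight in $\cP(P_2,M)$
is $N$-regular. In particular, so is every weight in $\cP(P_1,M)$.
\end{proposition}
\begin{proof}
Compose $\varphi$ with an $N$-regular weight on $P_1$ and with the given weight on
$P_2$, and let $\Delta_1,\Delta_2$ be the modular operators. By (W1), the group
$t\mapsto\Delta_2^{is}t\Delta_1^{-is}$ preserves the space of bimodule maps
$t:L^2(P_1)\to L^2(P_2)$. These maps are total, hence so are their Gaussian
averages. Such an average $t$ maps $D(\Delta_1^{1/2})$ into $D(\Delta_2^{1/2})$.
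Apply Corollary~\ref{criterion} to the products $tv$, where $v\in\cH(P_1)$ and
$v\xi_0\in D(\Delta_1^{1/2})$.
\end{proof}

\begin{proposition}\label{generation}
If $N\subset M\subset P$ is nondegenerate and $\cP(M,N)\neq\emptyset$, then
$P=M\vee(N'\cap P)$.
\end{proposition}
\begin{proof}
Here take $\varphi=\chi S$, with $S\in\cP(M,N)$ and $\chi$ a faithful normal state
on $N$. Then $\sigma^\psi$ preserves $N$ and $M$, hence also $P_0=M\vee(N'\cap P)$.
The products $am$ with $a\in N'\cap\n_T$, $m\in\n_\varphi$ show that $\psi$ is
semifinite on $P_0$ and that $\La_\psi(P_0\cap\n_\psi)$ is dense in $L^2(P)$. So the
$\psi$-preserving conditional expectation onto $P_0$ exists by Takesaki's theorem,
and it is the identity.
\end{proof}

An intermediate algebra of $M\subset P$ need not admit an operator valued weight
onto $M$. The next proposition provides one onto a smaller algebra.

\begin{proposition}\label{restriction}
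Let $Q\subset M$ and $S\in\cP(M,Q)$, and suppose that $T$ is semifinite on
$D=Q'\cap P$. Put $\varphi=\chi S$ and $\psi=\varphi T$, where $\chi$ is a faithful
normal state on $Q$.
\begin{enumerate}
\item[(i)] There is a $\sigma$-weakly dense set of elements $e\in D$ such that
$e\in\n_T$ and $\psi(e^*xe)\leq C_e\varphi(x)$ for all $x\in M_+$, with
$0<C_e<\infty$.
\item[(ii)] If $M\subset K\subset P$, then $\cP(K,Q)\neq\emptyset$, and
$L^2(K)\preceq L^2(P)$ as $Q$-$Q$-bimodules.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The group $\sigma^\psi$ preserves $D$ and commutes with $T$. Let $e$ be a
Gaussian average of an element of $D\cap\n_T\cap\n_T^*$. Such $e$ are dense in $D$,
and both $e$ and $f=\sigma^\psi_{-i/2}(e^*)$ lie in $\n_T$. For $m\in\n_\varphi$ and
$y\in\n_\psi$, (W2) and (W3) give
$$
meJ\La_\psi(y)=mJ\La_\psi(yf)=J\La_T(yf)J\La_\varphi(m)
=JyJ\,\La'_T(f)\La_\varphi(m).
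$$
So $me\in\n_\psi$ and $\La_\psi(me)=\La'_T(f)\La_\varphi(m)$, which gives the
inequality.

(ii) Choose such elements $e_k$ whose left supports have supremum $1$, and scale them
so that $\sum_kC_{e_k}\leq1$. Since they commute with $Q$, the formula
$$
R(x)=\sum_kST(e_k^*xe_k),\qquad x\in K_+,
$$
defines a normal faithful operator valued weight from $K$ to $Q$. On $M_+$ we have
$\chi R\leq\varphi$. Hence $\chi R$ is semifinite on $K$, and so is $R$ by (W4).
Finally, $\La_R(x)\xi\mapsto(\La_{ST}(xe_k)\xi)_k$, for $x\in\n_R$ and
$\xi\in L^2(Q)$, defines a bimodule isometry $L^2(K)\to L^2(P)\otimes\ell^2$.
\end{proof}

We return to a state $\varphi$ and construct the test algebra (cf.\ \cite{Sh},
\cite{KW}). Let $H={}_ML^2(P)_M$ and $\cF=\bigoplus_{n\geq0}H^n$, where
$H^0=L^2(M)$. A right $M$-linear map $v:L^2(M)\to H$ defines a creation operator
$l(v)=\bigoplus_nv\otimes1_{H^n}$ on $\cF$, and a left $M$-linear map $w$ defines
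$r(w)=\bigoplus_n1_{H^n}\otimes w$. For $x\in\n_T\cap\n_T^*$ put
$$
s(x)=l(\La_T(x))+l(\La_T(x^*))^*,\qquad d(x)=r(\La'_T(x))+r(\La'_T(x^*))^* .
$$
Let $\Gamma(T)$ be the von Neumann algebra generated by the left action of $M$ and
all the $s(x)$. It commutes with the right action of $M$.

\begin{proposition}\label{fock}
If $\Gamma(T)=[M(N'\cap\Gamma(T))]$, then $T$ is $N$-regular.
\end{proposition}
\begin{proof}
The operators $l(v)$ and $r(w)$ commute. The commutator of $l(v)^*$ and $r(w)$ equals
$v^*w$ on $H^0$ and vanishes on the other summands. So $s(x)$ commutes with $d(y)$ by
Lemma~\ref{symmetry}, and $d(y)\in\Gamma(T)'$.

For $z\in\Gamma(T)$ let $z_{ij}:H^j\to H^i$ be its matrix entries. The $(0,0)$ entry
of $zd(y)=d(y)z$ reads $z_{01}\La'_T(y)=\La'_T(y^*)^*z_{10}$. Hence
$$
|\la z_{10}\xi_0,\Delta_\psi^{1/2}\La_\psi(y)\ra|
=|\la z_{01}J\La_\psi(y),\xi_0\ra|\leq\|z\|\,\|\La_\psi(y)\|
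$$
for all $y\in\n_T\cap\n_T^*$. By the core property in Lemma~\ref{symmetry},
$z_{10}\xi_0\in D(\Delta_\psi^{1/2})$. If $z$ commutes with $N$, then also
$z_{10}\in\cH(P)$.

Let $\zeta\in H$ be orthogonal to the range of $z_{10}$ for all
$z\in N'\cap\Gamma(T)$. Then $\zeta\perp zm\xi_0$ for these $z$ and all $m\in M$.
Taking adjoints in the hypothesis, we get $\zeta\perp\Gamma(T)\xi_0$. Since
$s(x)\xi_0=\La_\psi(x)$, this forces $\zeta=0$. Now apply
Corollary~\ref{criterion}.
\end{proof}


\section{The Galois correspondence and its converse}

Throughout this section $N\subset M$ has depth $2$. Each statement about
$N\subset M$ therefore applies to every step of the tower.

\begin{proposition}\label{levels}
Let $({\rm D}_i)$, $i\geq0$, be the condition that
$M_{i-1}\subset M_i\subset M_{i+1}$ is nondegenerate. Each $({\rm D}_i)$ is
equivalent to the regularity of $N\subset M$.
\end{proposition}
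\begin{proof}
Fix a faithful normal state $\varphi$ on $M$.

1. Let $T_1\in\cP(M_1,M)$, and suppose that its dual $T_2$ is semifinite on $B$. For
$v\in\cH(M_1)$ and $b\in B\cap\n_{T_2}$ we have $b^*v\in\cH(M_1)$, and
$T_2(b^*vv^*b)$ is bounded. By (W5), Lemma~\ref{key} applies to $b^*v$, with any
faithful normal state $\omega$. Letting $b\to1$, we see that
$\La_{T_1}(A\cap\n_{T_1})$ is strongly dense in $\cH(M_1)$. It is then total, because
$X\overline XX\preceq X$. In particular, regularity implies $({\rm D}_0)$.

2. We show that $({\rm D}_1)$ implies $({\rm D}_0)$. By (W5) and
Proposition~\ref{transfer} there are $T_1,T_2$ as in step 1, so it remains to prove
that $T_1$ is semifinite on $A$. Write $[A\cap\n_{T_1}]=Aq$ with a projection
$q\in A$. Let $a\in A\cap\n_{T_1}$, and let $e\in B$ be as in
Proposition~\ref{restriction}(i) for $M\subset M_1\subset M_2$. Then
$h=T_2(e^*a^*ae)$ belongs to $A$, and $\varphi T_1(h)<\infty$. By (W4),
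$h^{1/2}\in Aq$. Since $T_2$ is faithful, $ae(1-q)=0$. It follows that
$qB(1-q)=0$, so $q\in B'\cap M_1$.

By Proposition~\ref{generation}, $M_2=M_1\vee B$. Conjugating by $J$ on $L^2(M_1)$
gives $M'=M_1'\vee B$, that is, $B'\cap M_1=M$. Thus $q\in M$, and
$\La_{T_1}(a)(1-q)=0$ for all $a\in A\cap\n_{T_1}$. By step 1, $v(1-q)=0$ for all
$v\in\cH(M_1)$. Since $X\preceq X\overline XX$, we get $q=1$.

3. By step 2, $({\rm D}_{i+1})$ implies $({\rm D}_i)$, and by (\ref{period}),
$({\rm D}_i)$ implies $({\rm D}_{i+2})$. So all these conditions are equivalent.
Finally, $({\rm D}_0)$ and $({\rm D}_1)$ together imply regularity, by the last
assertion of Proposition~\ref{transfer}.
\end{proof}

\begin{remark}\label{EN}
For a regular inclusion with $N'\cap M=\CC$, our notion of depth $2$ agrees with that
of \cite{EN}, \cite{V}. Indeed, with our definition $N'\cap M_2=B(\cH(M_1))$, and by
step 1 the Hilbert space $\cH(M_1)$ is the GNS space of $T_1|_A$. So
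$\CC\subset A\subset N'\cap M_2$ is a basic construction. Conversely, regularity gives
a copy of $X$ in $X\overline XX$. If $N'\cap M_2$ is a factor, then $X\overline XX$
is a multiple of $X$.
\end{remark}

\begin{proposition}\label{twostep}
Suppose that $N\subset M\subset M_2$ is nondegenerate. Then
\begin{enumerate}
\item[(i)] $\cP(M_1\otimes\BB,M\otimes1)\neq\emptyset$;
\item[(ii)] if $\cP(M,N)\neq\emptyset$, every von Neumann algebra $K$ with
$M\otimes1\subset K\subset M_2\otimes\BB$ satisfies $K=M\vee(N'\cap K)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $P=M_2\otimes\BB$ and identify $M$ with $M\otimes1$. The set $\cP(P,M)$ is not
empty and $L^2(P)\sim L^2(M_2)$. By Proposition~\ref{transfer} there is an
$N$-regular $T\in\cP(P,M)$. For $M\subset K\subset P$ consider
$$
\beta(M)\subset M\otimes\BB\subset K\otimes\BB\subset P\otimes\BB .
$$
By (\ref{period}) the first inclusion is isomorphic to $M\subset P$, so it admits an
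nsf operator valued weight. The weight $T\otimes{\rm id}$ is semifinite on
$(N'\cap P)\otimes1$, which commutes with $\beta(M)\subset N\otimes\BB$. Hence it is
semifinite on $\beta(M)'\cap(P\otimes\BB)$, and Proposition~\ref{restriction}(ii)
gives $\cP(K\otimes\BB,\beta(M))\neq\emptyset$. Taking $K=M_1$ and conjugating by the
unitary $u_1$ of (\ref{inner}), we obtain (i).

View $K\otimes\BB$ as an extension of $M$ through $\beta$. The same proposition gives
$$
{}_\beta L^2(K\otimes\BB)_\beta\ \preceq\ {}_\beta L^2(P\otimes\BB)_\beta
\ \sim\ W\,L^2(P)\,W\ \sim\ L^2(M_2).
$$
So $\beta(N)\subset\beta(M)\subset K\otimes\BB$ is nondegenerate by
Proposition~\ref{transfer}. Under the hypothesis of (ii),
Proposition~\ref{generation} and (\ref{inner}) yield
$$
K\otimes\BB=\beta(M)\vee u\big((N'\cap K)\otimes\BB\big)u^*
\subset\big(M\vee(N'\cap K)\big)\otimes\BB .\qedhere
$$
\end{proof}

\begin{proposition}\label{span}
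Let $N\subset M$ be regular, let $K$ be a von Neumann algebra containing $M_1$, and
put $I=M'\cap K$. Then $[M_1I]=M_1\vee I$.
\end{proposition}
\begin{proof}
The set $E=\{x\in M_1\mid Ix\subset[M_1I]\}$ is a $\sigma$-weakly closed algebra
containing $M$ and $M'\cap M_1$. It suffices to prove that $E=M_1$.

Choose unitaries $V,V':L^2(M)\otimes\ell^2\to L^2(M_1)\otimes\ell^2$, where $V$ is
$N$-$M$-bimodular and $V'$ is $M$-$N$-bimodular. Then $U=V^*V'$ lies in
$A\otimes\BB$. The algebra $U(M\otimes1)U^*=V^*(M\otimes1)V$ commutes with the right
action of $M$, so it is contained in $M\otimes\BB$. Hence, for $y\in I$, the element
$\delta(y)=U^*(y\otimes1)U$ of $K\otimes\BB$ commutes with $M\otimes1$, that is,
$\delta(y)\in I\otimes\BB$. The identity $(y\otimes1)U=U\delta(y)$ shows that the
entries of $U$ belong to $E$.

Let $T\in\cP(M_1,M)$; it is $N$-regular by Propositions~\ref{levels}
and~\ref{transfer}. Put $A_0=A\cap\n_T\cap\n_T^*$ and
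$$
\mathcal A=\{\La_T(a)^*\La'_T(c)\mid a,c\in A_0\}.
$$
For a unit vector $\epsilon\in\ell^2$, the column $f=V^*(\La_T(a)\otimes\epsilon)$
has entries in $N'\cap M$, and the column $g=V'^*(\La'_T(c)\otimes\epsilon)$ has
entries in $M'\cap M_1$. Thus $\La_T(a)^*\La'_T(c)=f^*Ug\in E$. The set $\mathcal A$
is self-adjoint by Lemma~\ref{symmetry}, so $E\supset M\vee\mathcal A$.

An operator on $L^2(M)$ commuting with $M\vee\mathcal A$ has the form $JmJ$, where
$m\in M$ satisfies $\La_T(a)^*\La'_T(mc-cm)=0$ for all $a,c\in A_0$. By totality,
$m$ commutes with $A_0$, hence with $A=JAJ$. So $JmJ$ commutes with $M\vee A$, which
equals $M_1$ by Proposition~\ref{generation}. Therefore $M\vee\mathcal A=M_1$.
\end{proof}

\begin{definition}
The inclusion $N\subset M$ has the {\em Galois property} if
$$
K=[M_1(M'\cap K)]
$$
for every von Neumann algebra $K$ with $M_1\otimes1\subset K\subset M_2\otimes\BB$.
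\end{definition}

\begin{remark}\label{amplify}
The inclusion $N\otimes1\subset M\otimes\BB$ has depth $2$, and its tower consists of
the algebras $M_i\otimes\BB^{\otimes(i+1)}$. So the Galois property is just
(\ref{galois}) for this inclusion, and one of the two inclusions has the property if
and only if the other does. If $N'\cap M\cong M_1'\cap M_2$ is properly infinite, then
$M_1\otimes1\subset M_2\otimes\BB$ is isomorphic to $M_1\subset M_2$, and the factor
$\BB$ can be omitted from the definition.
\end{remark}

Let $\ell(M_1\subset M_2)$ be the lattice of intermediate von Neumann algebras. We
describe coideals as relative commutants, which requires no comultiplication:
$$
\ell(B)=\{B\cap\mathcal S'\mid\mathcal S=\mathcal S^*\subset M_1'\cap M_3\}.
$$
This is the usual lattice of left coideal subalgebras when $B$ is a finite quantum
groupoid (\cite{NV}, Proposition~3.3) or a locally compact quantum group (by the
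co-duality of coideals \cite{KS}). We do not use these identifications.

\begin{theorem}\label{main}
Let $N\subset M$ be a depth $2$ inclusion of von Neumann algebras satisfying one of
the following conditions:
\begin{enumerate}
\item[(a)] $\cP(M,N)\neq\emptyset$;
\item[(b)] $\cP(M_1,N)\neq\emptyset$, and $N'\cap M$ is trivial or properly infinite.
\end{enumerate}
Then $N\subset M$ has the Galois property if and only if it is regular. In that case
$$
K\mapsto M'\cap K,\qquad I\mapsto[M_1I]
$$
are mutually inverse isomorphisms between the lattices $\ell(M_1\subset M_2)$ and
$\ell(B)$.
\end{theorem}
\begin{proof}
1. Assume the Galois property. In both cases $\cP(M_1,N)\neq\emptyset$, so by
(\ref{period}) there is $T\in\cP(M_3,M_1)$. Form the algebra $\Gamma(T)\supset M_1$ on
the Fock space $\cF$ of the $M_1$-$M_1$-bimodule $L^2(M_3)$. Since $M\subset M_1$ has
depth $2$, every summand of $\cF$ is $\sim L^2(M_1)$ as an $M_1$-$M$-bimodule. Hence
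there is a unitary of $M_1$-$M$-bimodules
$$
\cF\otimes\ell^2\cong L^2(M_1)\otimes\ell^2 .
$$
It carries $\Gamma(T)\otimes1$ onto an algebra which contains $M_1\otimes1$ and
commutes with the right action of $M$, and so lies in $M_2\otimes\BB$. The Galois
property gives $\Gamma(T)=[M_1(M'\cap\Gamma(T))]$. By Proposition~\ref{fock}, the
triple $M\subset M_1\subset M_3$ is nondegenerate.

Next we check that $\cP(M_2,M_1)\neq\emptyset$. In case (a) this follows from (W5). In
case (b), Proposition~\ref{twostep}(i) gives $R\in\cP(M_2\otimes\BB,M_1\otimes1)$. If
$N'\cap M$ is properly infinite, we conclude by Remark~\ref{amplify}. Let
$N'\cap M=\CC$, and let $\varphi$ be a faithful normal state on $M_1$. The modular
group of $\varphi R$ preserves the relative commutant $1\otimes\BB$, where it has the
form $\Ad h^{it}$. So $h$ is affiliated with the centralizer of $\varphi R$, and we
can form the nsf weight $\psi=\varphi R(h^{-1}\,\cdot\,)$. Its modular group is
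trivial on $1\otimes\BB$ and extends $\sigma^\varphi$. For a minimal projection
$p\in\BB$, the weight $x\mapsto\psi(x\otimes p)$ on $M_2$ is then nsf, and its modular
group extends $\sigma^\varphi$. We conclude by (W1).

Since $L^2(M_2)\sim L^2(M_3)$ as $M_1$-$M_1$-bimodules, Proposition~\ref{transfer}
now gives $({\rm D}_1)$. By Proposition~\ref{levels}, $N\subset M$ is regular.

2. Assume regularity. By Propositions~\ref{levels} and~\ref{transfer}, all the triples
$M_{i-1}\subset M_i\subset M_{i+2}$ are nondegenerate. Let
$M_1\otimes1\subset K\subset M_2\otimes\BB$. Proposition~\ref{twostep}(ii) for
$M\subset M_1$ gives $K=M_1\vee(M'\cap K)$, and this equals $[M_1(M'\cap K)]$ by
Proposition~\ref{span}. So the Galois property holds.

3. By step 2, $K\mapsto M'\cap K$ is an order isomorphism from $\ell(M_1\subset M_2)$
onto its range, with inverse $I\mapsto[M_1I]$. The range contains $\ell(B)$, because
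$B\cap\mathcal S'=M'\cap(M_2\cap\mathcal S')$. Conversely, represent
$K\in\ell(M_1\subset M_2)$ on $L^2(M_2)$. Then $M_2\subset JK'J\subset M_3$, and
Proposition~\ref{twostep}(ii) for $M_1\subset M_2$ gives
$JK'J=M_2\vee(M_1'\cap JK'J)$. Conjugating by $J$ and taking commutants, we get
$K=M_2\cap(K'\cap M_3)'$. Hence $M'\cap K=B\cap(K'\cap M_3)'$ belongs to $\ell(B)$.
\end{proof}

Finite index II$_1$ subfactors are regular, since the weights can be taken to be
conditional expectations. This is the case treated in \cite{NV}. For semifinite $N$
the theorem needs no hypothesis on weights.

\begin{corollary}\label{semifinite}
Let $N\subset M$ be any depth $2$ inclusion with $N$ semifinite.
\begin{enumerate}
\item[(i)] It has the Galois property if and only if $N\otimes1\subset M\otimes\BB$ is
regular.
\item[(ii)] If $N'\cap M=\CC$, it has the Galois property if and only if $M$ is the
fixed point algebra of an outer integrable action of a locally compact quantum group
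on $M_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The algebra $M_1=JN'J$ and its amplifications are semifinite. By (W1), condition (b)
holds for $N\otimes1\subset M\otimes\BB$, and (i) follows from Remark~\ref{amplify}.
In (ii), condition (b) holds for $N\subset M$ itself. By Theorem~\ref{main} and
Proposition~\ref{levels}, the Galois property is equivalent to the regularity of
$M\subset M_1$. By \cite{EN}, \cite{E1}, \cite{V}, the irreducible regular depth $2$
subfactors are exactly the fixed point algebras of outer integrable actions of locally
compact quantum groups. It remains to use Remark~\ref{EN}.
\end{proof}

\begin{remark}\label{open}
Sufficiency in Theorem~\ref{main} is unconditional, since regularity implies (a). Two
points about necessity remain open. We do not know whether the Galois property forces
$\cP(M_1,N)\neq\emptyset$ when $N$ is not semifinite. Nor do we know whether the
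amplification by $\BB$ can be omitted when $N'\cap M$ is not properly infinite.
\end{remark}


\section*{Appendix : A depth 2 subfactor without Galois correspondence}

The construction uses the positive semigroup of the $ax+b$ group. That this semigroup
leads to a multiplicative unitary which does not come from a quantum group is known
from \cite{BSV}. We let it act by endomorphisms, using an example of Longo, Tanimoto
and Ueda.

\begin{propA}
There is an irreducible depth $2$ inclusion $N\subset M$ of II$_\infty$ factors, and a
strictly increasing family of factors $M_1\subset K_s\subset M_2$, $0\leq s\leq1$,
such that $M'\cap K_s$ does not depend on $s$.
\end{propA}
\begin{proof}
1. A {\em Borchers triple} $(F,U,\Omega)$ on a Hilbert space $H\neq\CC$ consists of a
von Neumann algebra $F$, a cyclic and separating unit vector $\Omega$, and a unitary
group $U(t)$ with positive generator, such that the fixed space of $U$ is $\CC\Omega$
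and $\theta_t=\Ad U(t)$ maps $F$ into itself for $t\geq0$. Then $F$ is a III$_1$
factor and, with $D(a)=\Delta_\Omega^{-ia/2\pi}$, Borchers' relations hold (see
\cite{Wi}, \cite{LTU}):
$$
D(a)U(t)D(-a)=U(e^at),\qquad JU(t)J=U(-t).
$$
As $U$ is not trivial, this representation of the $ax+b$ group is faithful and
$\theta_t(F)\neq F$ for $t>0$. By (\cite{LTU}, Section~3) there is a triple
$(F^0,U^0,\Omega^0)$ with $\theta_1(F^0)'\cap F^0=\CC$. Let $(F,U,\Omega)$ be its
infinite tensor power. It is again a Borchers triple. Since $\theta_1(F)\vee F'$
contains all operators on each tensor factor, we have $\theta_t(F)'\cap F=\CC$ for
$t=1$, and by dilation for all $t>0$.

2. Let $Y_t$ and $S_a$ be the $F$-$F$-bimodules obtained from $H=L^2(F)$ by composing
the left action with $\theta_t$ and with $\Ad D(a)$. Borchers' relations give
$$
Y_sY_t\cong Y_{s+t},\qquad\overline{Y_t}\cong Y_t,\qquad S_aY_t\cong Y_{e^{-a}t}S_a;
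$$
the second isomorphism is $\overline\xi\mapsto U(t)J\xi$. Let $N=F\rtimes\RR$ be the
crossed product by $\Ad D$, a II$_\infty$ factor, and let $Z={}_FL^2(N)_N$. Then
$S_aZ\cong Z$ and $Z\overline Z\cong\int^\oplus S_a\,da$. Left and right multiplications
by the canonical unitaries of $N$ act by translations on the diagonal algebra of this
integral.

Put $G=\overline ZY_1Z$. Then $\overline G\cong G$, and $\overline ZY_tZ\cong G$ for all
$t>0$. Consequently
$$
GG\cong\int^\oplus\overline ZY_{1+e^{-a}}Z\,da\cong G\otimes\ell^2 .
$$
Hence $N\subset M=\End(G_N)$ is a depth $2$ inclusion of II$_\infty$ factors, with
$M_1=\End((GG)_N)$ and $M_2=\End((GGG)_N)$.

3. For $s\geq0$ consider the $F$-$F$-bimodule
$$
E_s=Z\overline Z\,Y_1\,Z\overline Z\,Y_s\cong\int^\oplus_{\RR^2}S_aY_1S_bY_s\,da\,db .
$$
We claim that its endomorphism algebra is the diagonal algebra $L^\infty(\RR^2)$. The
fiber at $(a,b)$ is $H$, with the left action composed with $\Ad g_{a,b}$, where
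$g_{a,b}=U(s+e^b)D(a+b)$. It is irreducible by step 1. For $x\in F^0$ and
$y\in(F^0)'$ let $x_k,y_k$ be their copies in the $k$-th tensor factor. By the law of
large numbers,
$$
\frac1n\sum_{k=1}^n\Ad g_{a,b}(x_k)\,y_k\ \longrightarrow\
\la g^0_{a,b}x\Omega^0,y^*\Omega^0\ra\,1
$$
strongly and boundedly. These continuous functions of $(a,b)$ separate points, because
the unitaries $g^0_{a,b}$ are distinct. So the von Neumann algebra generated by the two
actions of $F$ on $E_s$ contains $L^\infty(\RR^2)$. Every endomorphism is therefore
decomposable, and the claim follows.

4. The $F$-$F$-bimodule underlying $G$ is $E_0$. An endomorphism of the
$N$-$N$-bimodule $G$ is thus a function of $(a,b)$ invariant under translations in both
variables. So $N'\cap M=\CC$.

For $0\leq s\leq1$ we have $G=(\overline ZY_s)(Y_{1-s}Z)$, so the factor
$$
K_s=\End\big((GG\overline ZY_s)_F\big)
$$
lies between $M_1$ and $M_2$. For $s<t$ the inclusion $K_s\subset K_t$ is isomorphic to
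$\theta_{t-s}(F)\subset F$, hence proper. Finally, $M'\cap K_s$ is the endomorphism
algebra of the $N$-$F$-bimodule $G\overline ZY_s$, whose underlying $F$-$F$-bimodule is
$E_s$. By step 3 it consists of the functions of $b$ alone. This is the diagonal algebra
of the second factor $Z\overline Z$ of $E_s$, and it is the same subalgebra of $M_2$ for
every $s$.
\end{proof}

Since $N$ and $M$ are semifinite, this inclusion satisfies condition (a) of
Theorem~\ref{main}. So the equivalent conditions of the theorem are not automatic, even
for irreducible subfactors.


\end{document}
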